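\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{On vector fields without invariant formal subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\hO}{\hat{\mathcal O}}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\maketitle

\begin{abstract}
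For every $n\ge 3$, we construct a polynomial vector field on $\CC^n$
with an isolated singular point that lies on no invariant subvariety,
analytic or formal, of any dimension from $1$ to $n-1$.
The vector field is not tangent to any foliation of intermediate rank either.
We also obtain a polynomial map without periodic formal subvarieties at a fixed point.
\end{abstract}

\section*{Introduction}

Camacho and Sad \cite{CS} proved that every singular point of a holomorphic
vector field on a smooth surface lies on an invariant analytic curve, called a separatrix.
In higher dimension there need not be any separatrix.
G\'omez-Mont and Luengo \cite{GL} found the first examples in dimension three,
Olivares \cite{Ol} gave further ones, and Luengo and Olivares \cite{LO} treated
every dimension at least four.
Earlier, Jouanolou \cite{Jou} had found codimension one foliations of $(\CC^3,0)$
without invariant surface. We refer to \cite{RR} for a survey.

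These results leave room for a weaker extension of the Camacho--Sad theorem:
does a singular point of a vector field always lie on a proper invariant subvariety of
{\em some} positive dimension?
The two kinds of examples cannot simply be combined.
The homogeneous vector fields behind Jouanolou's example have invariant lines.
Their lack of other invariant cones is a property of very general foliations of
projective space \cite{Jou,CP}, whereas the known ways of removing
separatrices require resonant, hence special, foliations.
We do not know of an earlier answer to the question, even in dimension three.

We show that the answer is negative in every dimension $n\ge3$.
More precisely, we construct a polynomial vector field for which the only invariant
prime ideals of the formal power series ring are the zero ideal and the maximal ideal
(Theorem \ref{thm-main}).
This property is not affected by perturbations of sufficiently high order.
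In dimension three, the vector field is
\[
 y\frac{\partial}{\partial x}+z\frac{\partial}{\partial y}
 +(8xz+2y^2-18x^2y+6x^4+x^5)\frac{\partial}{\partial z}.
\]

Cerveau and Lins Neto \cite[Prop.\ 3]{CL} proved that a vector field on $(\CC^3,0)$
with an isolated singularity and no separatrix is not tangent to any
codimension one foliation; see also \cite{CR,LRSV}.
Our vector fields are not tangent to any formal foliation of rank $2,\dots,n-1$
(Theorem \ref{thm-foliation}).
Diffeomorphisms without invariant formal curves are known from \cite{GL} and \cite{Rib}.
We obtain unipotent ones without periodic formal subvarieties of any dimension from $1$ to $n-1$
(Corollary \ref{cor-map}).

The construction starts from a weighted homogeneous vector field.
It defines a foliation of a weighted projective space with just one singular point,
a saddle-node whose nonzero eigenvalues can be prescribed.
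A residue computation at this point excludes all invariant subvarieties of the foliation,
and a single resonance then suffices to remove the last separatrix.
Several ingredients come from earlier work.
The passage to the tangent cone is Jouanolou's, and the use of a Jordan block to
obstruct a separatrix is due to G\'omez-Mont and Luengo.
Residues were used against invariant algebraic curves by Lins Neto and Soares \cite{LS}.
A plane foliation with a unique saddle-node and no invariant algebraic curve appears in \cite{CDGM}.

\subsection*{Conventions}

We fix $n\ge3$ and put $\hO:=\CC[[x_0,\dots,x_{n-1}]]$, with maximal ideal $\fm$.
We write $\partial_j$ for $\partial/\partial x_j$.
A {\em formal vector field} is a derivation $\sum a_j\partial_j$ with $a_j\in\hO$.
Contraction and Lie derivative are denoted by $i_X$ and $L_X$.

\section{Preliminaries}

We collect here the standard facts that we need on invariant ideals and residues.

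\subsection{Invariant ideals}

An ideal $\fa$ is {\em invariant} under a derivation $D$ if $D(\fa)\subseteq\fa$.
A subvariety is invariant if its ideal is.

\begin{lem}\label{lem-invariant}
Let $D$ be a $\CC$-derivation of a Noetherian $\CC$-algebra $A$.
\begin{enumerate}
\item The minimal primes of an invariant ideal are invariant.
\item If $A$ is a finitely generated domain, its singular locus is invariant.
\item Let $M$ be a free $A$-module of finite rank and $L:M\to M$ an additive map with
$L(a\eta)=D(a)\eta+aL(\eta)$. If $L(\eta)\in A\eta$, then the ideal generated by
the coefficients of $\eta$ is invariant.
\end{enumerate}
\end{lem}

\begin{proof}
Assertions 1 and 2 are due to Seidenberg \cite{Sei}.
For 3, write $\eta=\sum a_i\eta_i$ in a basis and compare coefficients in
$\sum D(a_i)\eta_i=L(\eta)-\sum a_iL(\eta_i)$.
\end{proof}

\subsection{Weights}

Let $w_0=1,w_1,\dots,w_{n-1}$ be positive integers.
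We give the weight $w_j$ to $x_j$ and $dx_j$, and the weight $-w_j$ to $\partial_j$.
The {\em order} of a nonzero series, form or vector field is the least weight of its terms,
and its {\em initial part} is the sum of the terms of that weight.
For an ideal $\fa\subseteq\hO$, the initial parts of its elements generate an ideal
$\ini\fa\subseteq\CC[x]$.

The weights define an action of $\CC^*$ on $\CC^n$, generated by $R:=\sum w_jx_j\partial_j$.
A {\em cone} is a closed algebraic subset stable under this action.
Put $\PP:=(\CC^n\setminus\{0\})/\CC^*$.
As $w_0=1$, the open subset $U:=\{x_0\ne0\}$ of $\PP$ is an affine space with coordinates
\[
 y_j:=x_j/x_0^{w_j},\qquad 1\le j\le n-1 .
\]

\begin{lem}\label{lem-initial}
Let $X$ be a formal vector field with initial part $X_0$, and $\fa\subsetneq\hO$ an
$X$-invariant ideal. Then $\ini\fa$ is $X_0$-invariant and
$\dim\CC[x]/\ini\fa=\dim\hO/\fa$.
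\end{lem}

\begin{proof}
If $f\in\fa$ has initial part $f_0$, then $X_0f_0$ is either zero or the initial part of $Xf$.
This gives the invariance.
Let $F^r\subseteq\hO$ be the ideal of series of order at least $r$.
The length of $\hO/(\fa+F^r)$ is the sum of the dimensions of the pieces of weight $<r$
of $\CC[x]/\ini\fa$. Since $F^{r\max w_j}\subseteq\fm^r\subseteq F^r$,
both Krull dimensions equal the exponent of growth of this length.
\end{proof}

\subsection{Residues}

Let $\xi=\sum a_i\,\partial/\partial z_i$ be a vector field with an isolated zero
on a smooth germ $B$ of dimension $k$. We define $\Res(\xi,B)$ as the Grothendieck residue
\[
 \Res(\xi,B):=\Res_0\frac{dz_1\wedge\dots\wedge dz_k}{a_1\cdots a_k}.
\]
By the transformation law \cite[Ch.\ 5, \S1]{GH}, it is independent of the coordinates.
It depends only on a finite jet of $\xi$, so we may compute it in formal coordinates.
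We also recall its Bochner--Martinelli expression \cite[Ch.\ 5, \S1]{GH}: for
\begin{equation}\label{eq-BM}
 \omega_B:=\frac{\sum\bar a_i\,dz_i}{\sum|a_i|^2},
\end{equation}
the integral of $\omega_B\wedge(\bar\partial\omega_B)^{k-1}$ over a small sphere is
$\Res(\xi,B)$ times a nonzero constant depending only on $k$.

Now let $X_0$ be a polynomial vector field, homogeneous of weight $e\ge1$.
Then $x_0^{-e}X_0$ induces a polynomial vector field $\xi$ on $U$.
Suppose that, on $\CC^n\setminus\{0\}$, the vectors $X_0$ and $R$ are linearly dependent
only along one orbit $\Gamma$, lying over a point $p\in U$.
Put $\bar\Gamma:=\Gamma\cup\{0\}$.
The following is a case of the residue theorem of Bott and Baum--Bott \cite{Bott,BB}.
We repeat Bott's argument, since $\PP$ has quotient singularities.

\begin{prop}\label{prop-residue}
Let $C$ be an irreducible $X_0$-invariant cone of dimension $k+1\ge2$, and $W$ its image in $\PP$.
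Suppose that $C\setminus\bar\Gamma$ is smooth. Then $p\in W$.
If moreover the analytic branches $B$ of $W$ at $p$ are all smooth, then
\[
 \sum_B\Res(\xi,B)=0 .
\]
\end{prop}

\begin{proof}
The quotient $W^\circ=W\setminus\{p\}$ of $C^\circ:=C\setminus\bar\Gamma$ is a complex orbifold,
so Stokes' theorem is available.
Its smooth forms are the $\CC^*$-invariant forms on $C^\circ$ killed by $i_R$ and $i_{\bar R}$.

The fields $R$ and $X_0$ are tangent to $C^\circ$ and pointwise independent.
Hence for any constants $a,b$, there is a smooth invariant $(1,0)$-form $\omega$ on $C^\circ$ with
\[
 \omega(R)=a,\qquad \omega(X_0)=bx_0^e .
\]
For instance, let $\omega$ vanish on the orthogonal complement of $R$ and $X_0$
for an invariant Hermitian metric.
For any such $\omega$, the form $\bar\partial\omega$ is killed by $i_R$ and $i_{X_0}$,
because $a$ and $bx_0^e$ are holomorphic, and by $i_{\bar R}$, because $\omega$ is invariant.
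So it is an everywhere degenerate $(1,1)$-form on $W^\circ$, and
\begin{equation}\label{eq-Bott}
 (\bar\partial\omega)^k=0 .
\end{equation}

Suppose that $p\notin W$, and take $(a,b)=(1,0)$.
Let $l$ be a common multiple of the weights and put
$\omega_0:=l^{-1}\partial\log\sum|x_j|^{2l/w_j}$.
This form is invariant and $\omega_0(R)=1$.
Hence $\omega-\omega_0$ is a $(1,0)$-form on the compact orbifold $W$, and
\[
 \int_W(\bar\partial\omega_0)^k=\int_W(\bar\partial\omega)^k=0 .
\]
This is impossible: up to a nonzero constant, $\bar\partial\omega_0$ is the pullback
of the Fubini--Study form by the finite map $(x_j^{l/w_j})_j$.

Thus $p\in W$. Take $(a,b)=(0,1)$, so that $\omega$ is a form on $W^\circ$
with $\omega(\xi)=1$ on $W^\circ\cap U$.
The branches at $p$ meet only at $p$. Using a partition of unity, we may therefore suppose that
$\omega$ is given by \eqref{eq-BM} near $p$ on each of them.
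The form $\omega\wedge(\bar\partial\omega)^{k-1}$ has type $(k,k-1)$ and is closed by \eqref{eq-Bott}.
We conclude by applying Stokes' theorem to the complement of small balls in the branches.
\end{proof}

\section{A foliation with a single singular point}

This section is devoted to the initial part $X_0$ of our vector field.
We construct it, and determine its invariant cones and invariant forms.

\subsection{Construction}

Put $m:=n-2$ and fix an integer $e\ge m$. We use the weights
\[
 w_j:=1+ej ,
\]
and define $w_n$ by the same formula.
We put $\zeta_1:=1$ and choose complex numbers $\zeta_2,\dots,\zeta_m$ that are
algebraically independent over $\QQ$. (For $n=3$, there is nothing to choose.) Let
\[
 \Pi(z):=(z-\zeta_1)\cdots(z-\zeta_m).
\]

We grade $\CC[y_1,\dots,y_{n-1}]$ by $\deg y_j:=j$.
If $g$ is a polynomial of degree at most $n-1$, then $x_0^{w_n}g(y)$ is a polynomial in $x$.
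Indeed, for a monomial $y^\alpha$ of $g$, we have
$\sum\alpha_jw_j\le(1+e)(n-1)\le w_n$. Therefore
\begin{equation}\label{eq-X0}
 X_0:=x_1\partial_0+x_2\partial_1+\dots+x_{n-1}\partial_{n-2}+x_0^{w_n}g(y)\,\partial_{n-1}
\end{equation}
is a polynomial vector field, homogeneous of weight $e$.
The induced field $\xi$ on $U$ is given by
\[
 \xi y_j=y_{j+1}-w_jy_1y_j\quad(1\le j\le m),\qquad \xi y_{n-1}=g-w_{n-1}y_1y_{n-1}.
\]

In order to choose $g$, we change coordinates. For $0\le i\le m$, put $c_i:=\xi^iy_1$.
This is a homogeneous polynomial of degree $i+1$, independent of $g$, and
$c_i-y_{i+1}\in\CC[y_1,\dots,y_i]$.
So $c_0,\dots,c_m$ are coordinates on $U$.
Moreover $g-\xi c_m$ is homogeneous of degree $n$ and independent of $g$. Write
\[
 g-\xi c_m=\beta c_0^n+\sum_{i=1}^m b_ic_0^{m+1-i}c_i+Q,\qquad Q\in(c_1,\dots,c_m)^2 .
\]
On the line $c_1=\dots=c_m=0$, we have $\xi y_j=0$ for $j\le m$, hence
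$y_{j+1}=w_jy_1y_j$ and $\xi c_m=\xi y_{n-1}$. It follows that
\[
 \beta=w_1w_2\cdots w_{n-1}\ne0 .
\]
Define numbers $\rho_1,\dots,\rho_m$ (in any order) and polynomials $\psi_1,\dots,\psi_{m+1}$ by
\[
 z^m+\sum_{i=1}^m b_iz^{i-1}=\prod_{i=1}^m(z-\rho_i),\qquad
 \prod_{i=1}^m(z-\zeta_i-\rho_it)=\sum_{i=1}^{m+1}\psi_i(t)z^{i-1}.
\]
Then $\psi_{m+1}=1$, and for $i\le m$ the polynomial $\psi_i(t)-b_it^{m+1-i}$ has degree at most $m-i$.

\begin{defn}\label{defn-X0}
Put $t:=c_0-1$. From now on, $X_0$ is the vector field \eqref{eq-X0} associated to
\[
 g:=\beta(c_0^n-t^n)+\sum_{i=1}^m\bigl(b_ic_0^{m+1-i}-\psi_i(t)\bigr)c_i .
\]
\end{defn}

The terms of degree $n$ cancel, so $\deg g\le n-1$ as required.
In the coordinates $t,c_1,\dots,c_m$, we now have
\begin{equation}\label{eq-xi}
\begin{gathered}
 \xi t=c_1,\qquad \xi c_i=c_{i+1}\quad(1\le i<m),\\
 \xi c_m=-\beta t^n-\sum_{i=1}^m\psi_i(t)c_i-Q .
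\end{gathered}
\end{equation}
Let $p\in U$ be the origin of these coordinates and $\Gamma$ the orbit over it.

\begin{lem}\label{lem-unique}
On $\CC^n\setminus\{0\}$, the vectors $X_0$ and $R$ are linearly dependent exactly along $\Gamma$.
\end{lem}

\begin{proof}
Where $x_0\ne0$, they are dependent exactly over the zeros of $\xi$, and
by \eqref{eq-xi} the only zero is $p$.
At a point with $x_0=0$, let $j\ge1$ be the least index with $x_j\neq0$.
The coefficient of $\partial_{j-1}$ is nonzero in $X_0$ and zero in $R$, while $R\ne0$.
So the two vectors are independent.
\end{proof}

\subsection{The normal form at the singular point}

\begin{lem}\label{lem-normal-form}
There are formal coordinates $T,v_1,\dots,v_m$ at $p$, with $T\equiv t$ modulo
$(v_1,\dots,v_m)$, in which
\[
 \xi=\phi(T)\frac{\partial}{\partial T}+\sum_{i=1}^m\mu_i(T)\,v_i\frac{\partial}{\partial v_i}.
\]
The series $\phi$ and $\mu_i$ satisfy
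\begin{align}
 \mu_i&\equiv\zeta_i+\rho_iT-\frac{n\beta}{\zeta_i\Pi'(\zeta_i)}T^{n-1}\pmod{T^n},\label{eq-mu}\\
 \phi\,\mu_1\cdots\mu_m&\equiv(-1)^{m+1}\beta T^n\pmod{T^{2n}}.\label{eq-phi}
\end{align}
\end{lem}

\begin{proof}
In the completed local ring at $p$, the image of $\xi$ generates the ideal
$\fs=(t^n,c_1,\dots,c_m)$.
Modulo $\fs$, the operator $L_\xi$ on one-forms is linear, and it is represented by the Jacobian
matrix of $\xi$ in any system of coordinates.
By \eqref{eq-xi}, this is a companion matrix with characteristic polynomial
\[
 \chi(t,z):=z\prod_{i=1}^m(z-\zeta_i-\rho_it)+n\beta t^{n-1}.
\]
In particular, the eigenvalues at $p$ are $0,\zeta_1,\dots,\zeta_m$.
As the $\zeta_i$ are linearly independent over $\QQ$, the only resonant monomials are
$T^r\partial/\partial T$ and $T^rv_i\,\partial/\partial v_i$.
The Poincar\'e--Dulac theorem \cite[\S4]{IY} thus gives the stated shape of $\xi$, with $\mu_i(0)=\zeta_i$.
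The $T$-axis is tangent to the kernel of the linear part, which is the $t$-axis.
Replacing $T$ with a series in $T$, we get $T=t$ on the $T$-axis.

In the new coordinates, $\fs=(\phi,v_1,\dots,v_m)$. Hence $\phi$ vanishes to order exactly $n$, and
\begin{equation}\label{eq-charpoly}
 \chi(T,z)\equiv(z-\phi')M(z)\pmod{T^n},\qquad M(z):=\prod_{i=1}^m(z-\mu_i).
\end{equation}
The number $\zeta_i$ is a simple root of $\chi(0,z)=z\Pi(z)$, and so has a unique lift to a root
of $\chi(T,z)$ in $\CC[T]/(T^n)$. Both sides of \eqref{eq-mu} are such lifts,
the right side by direct substitution. This proves \eqref{eq-mu}.

Next, \eqref{eq-xi} says that $\beta t^n+\sum_{i=1}^{m+1}\psi_i(t)\,\xi^it+Q=0$.
On the $T$-axis we have $\xi t=\phi$ and $\xi^2t=\phi\phi'$, while $Q$ and the $\xi^it$ with $i\ge3$
are divisible by $T^{2n}$. Since $\psi_2(0)=\Pi'(0)$, we obtain
\[
 \beta T^n+\phi\cdot\bigl(\psi_1+\Pi'(0)\phi'\bigr)\equiv0\pmod{T^{2n}}.
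\]
On the other hand, the coefficient of $z$ in \eqref{eq-charpoly} gives
$\psi_1\equiv M(0)-\Pi'(0)\phi'$ modulo $T^n$.
Hence $\beta T^n+\phi M(0)\equiv0$ modulo $T^{2n}$, which is \eqref{eq-phi}.
\end{proof}

\begin{lem}\label{lem-coordinate}
Every $\xi$-invariant prime ideal of $\CC[[T,v_1,\dots,v_m]]$ is generated by
a subset of $\{T,v_1,\dots,v_m\}$.
\end{lem}

\begin{proof}
Modulo any power of the maximal ideal, the semisimple part of the operator $\xi$ is
$\sum\zeta_iv_i\,\partial/\partial v_i$, and it is a polynomial in $\xi$.
Its eigenvalues $\sum\alpha_i\zeta_i$ are distinct for distinct $\alpha$.
Since ideals are closed, an invariant ideal containing $\sum_\alpha h_\alpha(T)v^\alpha$
therefore contains every $h_\alpha(T)v^\alpha$.
Each nonzero such term is a unit times a monomial.
So the ideal is monomial, and being prime, it is generated by variables.
\end{proof}

For $I\subseteq\{1,\dots,m\}$, let $B_I$ be the formal coordinate subspace with coordinates
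$(v_i)_{i\in I}$, and $B_I^*$ the one with coordinates $T$ and $(v_i)_{i\in I}$.
We write $\zeta_I:=\prod_{i\in I}\zeta_i$ and $\mu_I:=\prod_{i\in I}\mu_i$.

\begin{lem}\label{lem-residues}
For $I\ne\emptyset$, we have $\Res(\xi,B_I)=1/\zeta_I$. For every $I$, with complement $J$, we have
\[
 \Res(\xi,B_I^*)=(-1)^mn\,\zeta_J\sum_{j\in J}\frac1{\zeta_j^2\,\Pi'(\zeta_j)} .
\]
In particular, $\Res(\xi,B_\emptyset^*)=-n\sum_{j=1}^m1/\zeta_j$.
\end{lem}

\begin{proof}
On $B_I$ the field is linear with eigenvalues $(\zeta_i)_{i\in I}$, whence the first formula.
The number $\Res(\xi,B_I^*)$ is the residue at $T=0$ of $dT/(\phi\mu_I)$.
By \eqref{eq-phi}, this form differs from $(-1)^{m+1}\mu_J\,dT/(\beta T^n)$ by a regular one.
So we need the coefficient of $T^{n-1}$ in $\mu_J$.
The product $\prod_{j\in J}(\zeta_j+\rho_jT)$ has degree at most $n-2$ and does not contribute.
By \eqref{eq-mu}, the coefficient is
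\[
 -n\beta\sum_{j\in J}\frac{\zeta_J/\zeta_j}{\zeta_j\Pi'(\zeta_j)},
\]
and the second formula follows.
Finally, the residues of $dz/(z^2\Pi(z))$ add up to zero, so that
\[
 \sum_{j=1}^m\frac1{\zeta_j^2\,\Pi'(\zeta_j)}=\frac{\Pi'(0)}{\Pi(0)^2}
 =-\frac1{\Pi(0)}\sum_{j=1}^m\frac1{\zeta_j}.
\]
As $\Pi(0)=(-1)^m\zeta_1\cdots\zeta_m$, this gives the last formula.
\end{proof}

\subsection{Invariant cones}

Let $\Lambda:=\QQ[\zeta_2^{\pm1},\dots,\zeta_m^{\pm1}]\subseteq\CC$.
It is a ring of Laurent polynomials.

\begin{lem}\label{lem-pole}
Let $\emptyset\ne J\subsetneq\{1,\dots,m\}$ and let $u_j$, $j\in J$, be units of $\Lambda$. Then
\[
 \sum_{j\in J}\frac{u_j}{\Pi'(\zeta_j)}\notin\Lambda .
\]
\end{lem}

\begin{proof}
Choose $j\in J$ and $i\notin J$. The prime element $\zeta_j-\zeta_i$ of $\Lambda$ divides
$\Pi'(\zeta_l)$ only for $l=i,j$. So exactly one term of the sum has a pole along it.
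\end{proof}

\begin{prop}\label{prop-cones}
Every $X_0$-invariant cone other than $\CC^n$ is contained in $\bar\Gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-invariant}, it is enough to consider irreducible cones.
By Lemma \ref{lem-unique}, the only invariant one of dimension one is $\bar\Gamma$.
Suppose that there is an irreducible invariant cone $C$ of dimension $k+1$ with $1\le k\le m$,
and take $k$ minimal.
The singular locus of $C$ is an invariant cone of smaller dimension, hence lies in $\bar\Gamma$.
By Proposition \ref{prop-residue}, the image $W\subseteq\PP$ of $C$ passes through $p$.

The analytic branches of $W$ at $p$ correspond to the minimal primes of its completed local ring.
By Lemmas \ref{lem-invariant} and \ref{lem-coordinate}, their completions are
$k$-dimensional subspaces of the form $B_I$ or $B_I^*$.
In particular, the branches are smooth, and the sum $\Sigma$ of their residues is zero by
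Proposition \ref{prop-residue}.
At most one branch is of the form $B_I^*$. Indeed, two of them would meet along the $T$-axis,
whereas $W\cap U$ is smooth outside $p$.
We now evaluate $\Sigma$ by Lemma \ref{lem-residues}.

If no branch is of the form $B_I^*$, then $\Sigma$ is a nonempty sum of monomials $1/\zeta_I$,
and is not zero.

If there is such a branch and $k=1$, then it is $B_\emptyset^*$, and
\[
 \Sigma=\sum_{j=1}^m\frac{\epsilon_j-n}{\zeta_j},\qquad\epsilon_j\in\{0,1\}.
\]
All the coefficients are negative, so $\Sigma\ne0$.

If there is a branch $B_I^*$ and $k\ge2$, then $1\le|I|=k-1\le m-1$.
By Lemma \ref{lem-pole}, its residue is not in $\Lambda$.
The residues of the other branches are in $\Lambda$, so again $\Sigma\ne0$.

In each case we have a contradiction.
\end{proof}

\subsection{Invariant forms}

The next result will be used only in \S\ref{subsec-foliations}.

\begin{prop}\label{prop-forms}
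Let $\eta\ne0$ be a polynomial $q$-form, $q\ge0$, homogeneous of weight $N>0$. Suppose that
\[
 i_R\eta=i_{X_0}\eta=0,\qquad L_{X_0}\eta=\lambda x_0^e\eta
\]
for some $\lambda\in\CC$. Then $q=m$, and $\eta=x_0^N\bar\eta$ for a polynomial form
$\bar\eta$ on $U$ whose zero set is exactly $\{p\}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-invariant}, the zero set of $\eta$ is an invariant cone.
So it lies in $\bar\Gamma$. This excludes $q=0$, since $n\geq 3$.
As $\eta$ is killed by two generically independent vector fields, we also have $q\le m$.

The form $x_0^{-N}\eta$ is $\CC^*$-invariant and killed by $i_R$.
Hence it comes from a polynomial form $\bar\eta$ on $U$, which has no zero outside $p$.
Using $i_{X_0}\eta=0$ and $x_0^{-e}X_0(x_0)=(1+t)x_0$, we find
\[
 i_\xi\bar\eta=0,\qquad L_\xi\bar\eta=\bigl(\lambda-N(1+t)\bigr)\bar\eta .
\]
Write $\bar\eta$ in the coordinates of Lemma \ref{lem-normal-form} and reduce its coefficients
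modulo $(v_1,\dots,v_m)$. The result is nonzero, since $\bar\eta$ has at most an isolated zero.
It does not involve $dT$, since $i_\xi\bar\eta=0$ and $\phi\ne0$.
So it is $\sum_{|I|=q}h_I(T)\bigwedge_{i\in I}dv_i$ with some $h_I\ne0$.
Modulo the same ideal, $L_\xi\,dv_i\equiv\mu_i\,dv_i$. Therefore
\[
 \phi\,\frac{h_I'}{h_I}+\sum_{i\in I}\mu_i=\lambda-N(1+T).
\]
Let $r$ be the order of vanishing of $h_I$.
By \eqref{eq-phi}, the leading term of $\phi$ is $-\beta T^n/\Pi(0)$.
Taking the coefficient of $T^{n-1}$, where $n-1\ge2$, and using \eqref{eq-mu}, we get
\[
 \frac r{\Pi(0)}+n\sum_{i\in I}\frac1{\zeta_i\Pi'(\zeta_i)}=0 .
\]
By Lemma \ref{lem-pole}, this forces $I=\{1,\dots,m\}$. Thus $q=m$.

It remains to see that $\bar\eta$ vanishes at $p$.
Write $\bar\eta=i_V(dt\wedge dc_1\wedge\dots\wedge dc_m)$ with $V$ a polynomial vector field.
Then $V\wedge\xi=0$. The components of $\xi$ have no common factor,
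so $V$ is a polynomial multiple of $\xi$, and $V(p)=0$.
\end{proof}

\section{Formal subvarieties and foliations at the singular point}

We now add to $X_0$ one term that destroys the invariant curve $\bar\Gamma$.
Throughout this section,
\begin{equation}\label{eq-X}
 X:=X_0+x_0^{w_n+1}\partial_{n-1}+Z ,
\end{equation}
where $Z$ is either zero or an arbitrary formal vector field of order at least $e+2$.
The middle term has weight $e+1$.

\subsection{Invariant subvarieties}

We pass to the weighted blow-up by the substitution $x_0=s$, $x_j=s^{w_j}y_j$.
It embeds $\hO$ in $\CC[y][[s]]$, hence in
\[
 S:=\CC[[s,t,c_1,\dots,c_m]] .
\]
A homogeneous vector field of weight $d$ becomes $s^d$ times a $\CC[y]$-linear
combination of $s\,\partial/\partial s$ and the $\partial/\partial y_j$.
Moreover $\partial/\partial y_{n-1}=\partial/\partial c_m$.
Therefore $s^{-e}X$ extends to a derivation
\begin{equation}\label{eq-Xtilde}
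 \tilde X=\xi+(1+t)\,s\frac{\partial}{\partial s}+s\frac{\partial}{\partial c_m}+s^2\tilde Z
\end{equation}
of $S$, where $\tilde Z$ has coefficients in $S$.
Note that $\tilde X(s)/s$ is a unit with constant term $1$.

\begin{lem}\label{lem-no-curve}
If $\fq\subseteq S$ is an $\tilde X$-invariant prime ideal with $\dim S/\fq=1$, then $s\in\fq$.
\end{lem}

\begin{proof}
Suppose that $s\notin\fq$. Then the normalization of $S/\fq$ is $\CC[[s^{1/r}]]$ for some $r$.
A derivation of $\CC((s))$ has a unique extension to a finite field extension.
So $\tilde X$ acts as $h\,s\,d/ds$, where $h$ is the image of $\tilde X(s)/s$ and $h(0)=1$.

Let $\nu>0$ be the least order in $s$ of the images of $s,t,c_1,\dots,c_m$, and let $a\ne0$ be the
vector of their coefficients of $s^\nu$.
Comparing the coefficients of $s^\nu$ after applying $\tilde X$, we see that $a$ is an eigenvector of
the Jacobian matrix of $\tilde X$ at the origin, with eigenvalue $\nu$.
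The eigenvalues of this matrix are $1,0,\zeta_1,\dots,\zeta_m$.
Since $\nu$ is positive and rational, $\nu=1$.
Hence $a=(1,a_0,\dots,a_m)$. By \eqref{eq-xi} and \eqref{eq-Xtilde}, the eigenvector equations are
\[
 a_0=a_1=\dots=a_m,\qquad a_m=1-\sum_{i=1}^m\psi_i(0)a_i .
\]
They give $\Pi(1)a_0=1$. This contradicts $\zeta_1=1$.
\end{proof}

\begin{thm}\label{thm-main}
The only $X$-invariant prime ideals of $\hO$ are $(0)$ and $\fm$.
Consequently the origin is an isolated singular point of $X$, and it lies on no invariant formal
subscheme of dimension $1,\dots,n-1$.
If $X$ converges, for instance if $Z=0$, the same holds for analytic subspaces.
\end{thm}

\begin{proof}
Suppose that $\fp\ne(0),\fm$ is an invariant prime ideal.
By Lemma \ref{lem-initial} and Proposition \ref{prop-cones}, the zero set of $\ini\fp$ is $\bar\Gamma$,
and $\dim\hO/\fp=1$.
Let $\gamma:\hO\to\CC[[\tau]]$ be the normalization map of this formal curve. Put
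\[
 \nu:=\min_j\frac{\ord_\tau\gamma(x_j)}{w_j},
\]
and let $a_j$ be the coefficient of $\tau^{\nu w_j}$ in $\gamma(x_j)$, which is zero if $\nu w_j$ is not an integer.
If $f\in\fp$ has initial part $f_0$ of weight $r$, then $f_0(a)$ is the coefficient of
$\tau^{\nu r}$ in $\gamma(f)=0$.
Since $a\ne0$, it follows that $a\in\Gamma$.

In particular $a_0\ne0$. So the series $\gamma(x_j)/\gamma(x_0)^{w_j}$ lie in $\CC[[\tau]]$,
and their constant terms are the coordinates of $p$.
Hence $\gamma$ extends to a local homomorphism $\tilde\gamma:S\to\CC[[\tau]]$ with $\tilde\gamma(s)\ne0$.
As in the preceding proof, $X$ induces on $\CC((\tau))$ a derivation $D$ that is a multiple of $d/d\tau$.
The identity $\tilde\gamma\circ\tilde X=\gamma(x_0)^{-e}D\circ\tilde\gamma$ holds on $s$ and on the $y_j$,
hence on $S$ by continuity.
Thus the kernel of $\tilde\gamma$ is an invariant prime ideal of dimension one that does not contain $s$.
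This contradicts Lemma \ref{lem-no-curve}.

By Lemma \ref{lem-invariant}, every nonzero proper invariant ideal is therefore $\fm$-primary.
This applies to the ideal generated by the components of $X$, and to the completion of
the ideal of an invariant analytic germ.
\end{proof}

\begin{expl}
Let $n=3$ and $e=1$, so that the weights are $1,2,3$. Then
\[
 c_0=y_1,\qquad c_1=y_2-2y_1^2,\qquad g-\xi c_1=6c_0^3+7c_0c_1 .
\]
Hence $\beta=6$, $\rho_1=-7$ and $\psi_1=7t-1$, and Definition \ref{defn-X0} gives
\[
 g=8y_2+2y_1^2-18y_1+6 .
\]
With $Z=0$ we obtain the vector field of the introduction.
Here $\xi$ corresponds to the equation $t''+(7t-1)t'+6t^3=0$.
Its two formal separatrices at $p$ have residues $1$ and $-3$.
\end{expl}

\begin{rem}
The linear part of $X$ is a single nilpotent Jordan block.
Nilpotency cannot be avoided. If $\lambda\ne0$ is an eigenvalue of maximal modulus, then
$2\lambda,3\lambda,\dots$ are not eigenvalues, and one finds, term by term, a formal separatrix
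tangent to an eigenvector for $\lambda$.
Our construction does not give examples with zero linear part.
\end{rem}

\subsection{Foliations containing the vector field}\label{subsec-foliations}

Let $K$ be the fraction field of $\hO$.
A {\em formal foliation} of rank $r$ is an $r$-dimensional $K$-subspace of $\bigoplus K\partial_j$
closed under the Lie bracket. We say that $X$ is {\em tangent} to it if $X$ belongs to it.

\begin{thm}\label{thm-foliation}
Let $\cD\subseteq\bigoplus K\partial_j$ be a $K$-subspace with $X\in\cD$ and $[X,\cD]\subseteq\cD$.
Then $\dim\cD$ is $1$ or $n$.
In particular, $X$ is not tangent to any formal foliation of rank $2,\dots,n-1$.
\end{thm}

\begin{proof}
Suppose that $q:=n-\dim\cD$ satisfies $1\le q\le m$.
The annihilator of $\cD$ in the space of one-forms is stable under $L_X$.
Let $\Omega$ be a generator of its top exterior power whose coefficients lie in $\hO$ and
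have no common factor. Then
\[
 i_X\Omega=0,\qquad L_X\Omega=\kappa\Omega
\]
with $\kappa\in K$, and $\kappa\in\hO$ because $\hO$ is factorial.

Let $\Omega_0$ be the initial part of $\Omega$ and $N>0$ its weight.
All terms of $L_X\Omega$ have weight at least $N+e$, so all terms of $\kappa$ have weight at least $e$.
The only monomial of weight $e$ is $x_0^e$. Hence, for some $\lambda\in\CC$,
\[
 i_{X_0}\Omega_0=0,\qquad L_{X_0}\Omega_0=\lambda x_0^e\Omega_0 .
\]
Since $[R,X_0]=eX_0$, the $(q-1)$-form $i_R\Omega_0$ satisfies the same two equations.
It is also killed by $i_R$, and $q-1<m$. By Proposition \ref{prop-forms}, it is zero.
Now that proposition applies to $\Omega_0$ itself.
Thus $q=m$ and $\Omega_0=x_0^N\bar\Omega_0$, where $\bar\Omega_0$ vanishes exactly at $p$.

Consider $\tilde\Omega:=s^{-N}\Omega$. It belongs to the free $S$-module of $m$-forms in
$ds/s,dt,dc_1,\dots,dc_m$, and reduces to $\bar\Omega_0$ modulo $s$.
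This module is stable under $L_{\tilde X}$, and
\[
 i_{\tilde X}\tilde\Omega=0,\qquad
 L_{\tilde X}\tilde\Omega=\bigl(s^{-e}\kappa-N\tilde X(s)/s\bigr)\tilde\Omega\in S\,\tilde\Omega .
\]
By Lemma \ref{lem-invariant}, the ideal $\fa\subseteq S$ of the coefficients of $\tilde\Omega$ is invariant.
The ring $S/(\fa,s)$ is nonzero and has dimension zero.

Write $\tilde\Omega=\Theta+(ds/s)\wedge\Theta'$, where $\Theta$ and $\Theta'$ do not involve $ds$.
From $i_{\tilde X}\tilde\Omega=0$ we get
\[
 (\tilde X(s)/s)\,\Theta'=-i_{\tilde X}\Theta .
\]
As $\tilde X(s)/s$ is a unit, $\fa$ is generated by the coefficients of $\Theta$.
There are only $m+1=n-1$ of them, and $\dim S=n$.
By Krull's height theorem, a minimal prime $\fq$ of $\fa$ satisfies $\dim S/\fq\ge1$.
Since $\dim S/(\fq,s)=0$, we have $\dim S/\fq=1$ and $s\notin\fq$.
But $\fq$ is invariant, which contradicts Lemma \ref{lem-no-curve}.
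\end{proof}

\begin{cor}
Every $h\in K$ with $Xh=0$ is constant, and every formal vector field commuting with $X$
is a constant multiple of $X$.
\end{cor}

\begin{proof}
If $h$ were not constant, the kernel of $dh$ would contradict Theorem \ref{thm-foliation}.
If $[X,Y]=0$, the theorem applied to $KX+KY$ gives $Y=hX$ with $h\in K$, and then $Xh=0$.
\end{proof}

\begin{rem}
The examples can be defined over number fields.
Algebraic independence was used only to know that $(\zeta_2,\dots,\zeta_m)$ is not a zero of
certain nonzero polynomials over $\QQ$, whose degrees are bounded in terms of $n$.
So it suffices to take each $\zeta_i$, $i\ge2$, algebraic of large degree over
$\QQ(\zeta_1,\dots,\zeta_{i-1})$. The $\rho_i$ are algebraic, since the $b_i$ are integers.
\end{rem}

\subsection{An application to polynomial maps}

The freedom in the choice of $Z$ allows us to pass from flows to maps.

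\begin{cor}\label{cor-map}
Take $e\ge\max\{n-2,2\}$ and $Z=0$, and let $F:\CC^n\to\CC^n$ be the polynomial map with
components $x_j+X(x_j)$. Then $F$ is a local biholomorphism fixing the origin, with unipotent linear part.
No formal subscheme of dimension $1,\dots,n-1$ at the origin is invariant under a positive iterate of $F$.
\end{cor}

\begin{proof}
The first assertion holds because the linear part of $X$ is nilpotent.
By Taylor's formula, the operator $F^*-1$ on $\hO$ raises the order by at least $e$, and
$F^*-1-X$ raises it by at least $2e$.
So the series $D:=\log F^*$ converges to a formal vector field, and $D-X$ has order at least $2e\ge e+2$.
Thus $D$ has the form \eqref{eq-X}.
Since ideals of $\hO$ are closed, an ideal stable under $(F^*)^r$, $r\ge1$, is stable under
$\log\bigl((F^*)^r\bigr)=rD$. We conclude by Theorem \ref{thm-main}.
\end{proof}

\end{document}
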